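\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\const}{\mathrm{const}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cS}{\mathcal S}

\title{M\"obius invariant integrable lattices of third order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the integrable lattices $u_{,t}=f(u_{-3},\dots,u_3)$ that are invariant under linear-fractional transformations of $u$. Such a list was previously known up to order two. There are eight equations, four of which appear to be new, and three integrability conditions suffice to single them out. Seven equations are mapped to known lattices by difference substitutions. For the eighth we construct a zero curvature representation and conservation laws of arbitrarily high order. Two of the new equations are extended to all orders.
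\end{abstract}

\section{Introduction}

The classification of integrable lattices
\begin{equation}\label{ut}
 u_{,t}=f(u_{-m},\dots,u_m),\qquad u_j=u(t,n+j),
\end{equation}
is complete only for $m=1$, where it is due to Yamilov \cite{Y}. For $m=2$, Garifullin, Yamilov and Levi \cite{GYL} treated the equations linear in $u_{\pm2}$. Adler \cite{A16} treated the equations invariant under the M\"obius group and found five of them; one of these belongs to a larger family found in \cite{A17}. For $m=3$, Mikhailov, Novikov and Wang \cite{MNW} classified a class of skew-symmetric equations linear in $u_{\pm3}$. That class contains no M\"obius invariant lattice.

Here we solve the M\"obius invariant problem for $m=3$. Put
\[
 Y=\frac{(u_1-u)(u-u_{-1})}{u_1-u_{-1}},\qquad
 x_n=\frac{(u_{n+1}-u_n)(u_{n+3}-u_{n+2})}{(u_{n+2}-u_n)(u_{n+3}-u_{n+1})}.
\]
An invariant lattice of third order has the form
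\begin{equation}\label{uF}
 u_{,t}=Y\,T^{-3}(F),\qquad F=F(x_0,x_1,x_2,x_3),
\end{equation}
where $T$ is the shift and $F$ depends on both $x_0$ and $x_3$. So the unknown function has four arguments, against two in \cite{A16}. We assume nothing about it except local analyticity.

The answer consists of eight equations (Theorem \ref{th}). Three are known: the third Schwarzian Volterra flow, the stretched Schwarzian Volterra lattice and the Schwarzian Bogoyavlensky lattice \cite{PN}. A fourth belongs to a series whose existence is mentioned in \cite[section 6]{A16}. We have not found the other four in the literature. One of them contains square roots, one contains a cube root of unity, and two are additional Schwarzian forms of the third order discrete Sawada--Kotera lattice.

The integrability conditions and the technique of counting variables come from \cite{A14,A16}. Our main additional tool is the fact that the first condition gives three conserved functionals, one for each residue of $n$ modulo 3. Their Hessians yield first order equations for $F$ that can be solved by hand.

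Section \ref{s:cond} writes the conditions in terms of $F$. Section \ref{s:red} reduces the problem to two cases, which are solved in section \ref{s:class}. Sections \ref{s:subst} and \ref{s:gen} establish the integrability of the equations found, for arbitrary $m$ wherever we have an extension.

\section{Necessary integrability conditions}\label{s:cond}

Functions are locally analytic and constants are complex. A subscript on a function denotes a shift, $F_n=T^n(F)$, unless it names a variable, as in $H_x$. We write $f^{(j)}=\partial f/\partial u_j$ and $f_*=\sum f^{(j)}T^j$, and assume $f^{(\pm m)}\ne0$.

Suppose that \eqref{ut} has conservation laws of arbitrarily high order. It is proved in \cite{A14} that the equations $D_t(G)=[f_*,G]$ and $D_t(R)+f_*^\dag R+Rf_*=0$ then have nonzero solutions among the Laurent series in $T^{-1}$, with $\deg(G-f_*)\le0$. We use only the following consequences:
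\begin{gather}
 D_t(\log f^{(m)})\in\im(T^m-1),\tag{A}\label{A}\\
 \deg(f_*^\dag R+Rf_*)\le\deg R+m-2\quad\text{for some series } R\ne0.\tag{B}\label{B}
\end{gather}
Condition \eqref{B} amounts to two scalar equations.

The first lemma holds in any order and does not use invariance. For $m=2$ it is due to Adler \cite{A16}.

\begin{lemma}\label{l:stretch}
Let \eqref{A} hold, and let $\varrho=\log f^{(m)}$ satisfy $\varrho^{(-m,m)}\ne0$. Then $f=f(u_{-m},u,u_m)$.
\end{lemma}
\begin{proof}
All partial derivatives of the formal sum $\sum_nT^{mn}(D_t\varrho)$ vanish. Differentiating it by $u_{-m}$ and $u_{m+j}$, $0<j\le m$, gives
\[
 f^{(-m)}T^m(\varrho^{(-m,j)})+\sum_{p=j}^m\varrho^{(-m,p)}T^p(f^{(m+j-p)})=0.
\]
The case $j=m$ shows that $\chi=\varrho^{(-m,m)}/f^{(-m)}=-T^m(\varrho^{(-m,m)}/f^{(m)})$ depends only on $u_0,\dots,u_m$. Now let $j<m$ and assume that $\varrho^{(-m,p)}=0$ for $j<p<m$. Then
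\[
 T^m(\varrho^{(-m,j)})+\chi T^m(f^{(j)})=-T^j(f^{(m)})\,\varrho^{(-m,j)}/f^{(-m)}.
\]
The left side does not contain $u_{j-m}$. If the right side were nonzero, the mixed derivative of its logarithm by $u_{j-m}$ and $u_{j+m}$ would be $T^j(\varrho^{(-m,m)})\ne0$. Hence $\varrho^{(-m,j)}=f^{(j)}=0$, and by descending induction this holds for $0<j<m$. Since $f^{(m)}/f^{(-m)}=-\chi/T^{-m}(\chi)$, the reflected lattice also satisfies the hypotheses. This gives $f^{(-j)}=0$.
\end{proof}

From here to the end of section \ref{s:class}, $m=3$ and the lattice is \eqref{uF}. We put
\[
 \partial_j=x_j\,\partial/\partial x_j,\qquad F^{[j]}=\partial_jF,\qquad F^{[0,3]}=\partial_0\partial_3F,
\]
and a prime denotes $x\,d/dx$. Differentiating the cross-ratio gives
\begin{equation}\label{xt}
 D_t(\log x_0)=x_1F_0+(x_0-1)(F_{-1}-F_{-2})-x_{-1}F_{-3}.
\end{equation}
The outer diagonals of the linearization $K_{ij}=\partial_jD_t(\log x_i)$ are
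\begin{align*}
 K_{n,n+3}&=x_{n+1}F^{[3]}_n,& K_{n,n+2}&=x_{n+1}F^{[2]}_n+(x_n-1)F^{[3]}_{n-1},\\
 K_{n+3,n}&=-x_{n+2}F^{[0]}_n,& K_{n+2,n}&=-x_{n+1}F^{[1]}_{n-1}-(x_{n+2}-1)F^{[0]}_n.
\end{align*}
Consider a matrix $Q$ with
\[
 Q_{ij}=0\ \ (j-i>k),\qquad Q_{n,n+k}=\kappa_n\varphi_n,\qquad Q_{n,n+k-1}=\psi_n,
\]
where $\varphi_n=T^n(\varphi)$, the constants $\kappa_n$ are 3-periodic and $\psi_{n+3}=T^3(\psi_n)$. The two top diagonals of $K^\top Q+QK$ lead to the equations
\begin{gather}
 x_2F^{[0]}\varphi_3=x_{k+1}F^{[3]}_k\varphi_0,\label{E0}\\
 \begin{split}
 &F^{[3]}_{k-1}\bigl(x_k\psi_0+\kappa_0(x_k-1)\varphi_0\bigr)+\kappa_0x_{k+1}F^{[2]}_k\varphi_0\\
 &\qquad=F^{[0]}\bigl(x_2\psi_3+\kappa_2(x_2-1)\varphi_2\bigr)+\kappa_2x_1F^{[1]}_{-1}\varphi_2.
 \end{split}\label{E1}
\end{gather}
A solution of \eqref{E0} is unique up to a constant factor. For $0\le k\le2$, comparing the extreme variables shows that $\varphi$ depends only on $x_0,\dots,x_k$, and $\psi_0$ only on $x_{-1},\dots,x_k$.

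Let $\rho=\log(x_1F^{[3]})$, and let $\cS$ be the linear span of the three formal sums $\sum_nT^{3n+j}(\rho)$, taken modulo constants. For $S\in\cS$ put $\gamma_n=\partial_nS$. By \eqref{xt}, $D_t(S)$ is the formal sum
\begin{equation}\label{C}
 \Sigma=\sum_nF_nC_n,\qquad
 C_n=x_{n+1}\gamma_n+(x_{n+1}-1)\gamma_{n+1}-(x_{n+2}-1)\gamma_{n+2}-x_{n+2}\gamma_{n+3}.
\end{equation}
Define the {\em width} of the lattice as the largest $j-i$ such that $i<j$ and $\partial_i\partial_j\rho\ne0$, or as 0 if there is no such pair. The pairs $0\le i<j\le3$ are distinct modulo shifts by 3. Hence the width is also the bandwidth of the Hessian of $\sum T^{3n}(\rho)$.

\begin{statement}\label{st:cond}
{\rm(i)} If \eqref{B} holds, then \eqref{E0}, \eqref{E1} have a solution in functions of the $x_n$, with $k=l\in\{0,1,2\}$, $\varphi\ne0$, $\kappa_n=1$ and $\psi_n=T^n(\psi_0)$.

{\rm(ii)} If \eqref{A} holds, then all partial derivatives of $\Sigma$ vanish for every $S\in\cS$. If the width $k$ is 1 or 2, the Hessian $Q_{ij}=\partial_i\partial_jS$ has the above form, with $\varphi$ a nonzero solution of \eqref{E0}. It also satisfies \eqref{E1} if $k=2$, or if $k=1$ and $F^{[0,3]}=0$.
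\end{statement}
\begin{proof}
First note that a solution $q$ of an equation $\alpha T^3(q)-\beta q=\gamma$ with invariant coefficients, $\alpha\beta\ne0$, is invariant. Indeed, the generators of the M\"obius group map $q$ into the solution space of the homogeneous equation, which has dimension at most one. So $\mathfrak{sl}_2$ acts on the span of $q$ and this space by triangular matrices, hence trivially.

(i) Let $s=\log x_0$. Then $Ks_*=s_*f_*+D_t(s_*)$, so $K$ and $s_*f_*s_*^{-1}$ differ by a series of degree at most 0. The same is true of $K^\dag$ and $(s_*^\dag)^{-1}f_*^\dag s_*^\dag$. Thus $(s_*^\dag)^{-1}Rs_*^{-1}$ satisfies \eqref{B} with $K$ in place of $f_*$. Multiplying on the right by a power of $K$ brings its degree to 0, 1 or 2. Its two leading coefficients solve \eqref{E0}, \eqref{E1} and are therefore invariant.

(ii) Since $T^3(f^{(3)})=x_4F^{[3]}Y_3/Y_6$, condition \eqref{A} means $D_t(\rho)=(T^3-1)(\sigma)$, and $\sigma$ is invariant. This proves the first claim. Next,
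\[
 0=\partial_i\partial_j\Sigma=(K^\top Q+QK)_{ij}+D_t(Q_{ij})+\sum_p\gamma_p\,\partial_i\partial_jD_t(\log x_p).
\]
The last sum vanishes for $j-i>3$ and equals $C_iF_i^{[0,3]}$ for $j-i=3$. Taking $j-i=k+3$ shows that each $T^{-n}(Q_{n,n+k})$ solves \eqref{E0}. Taking $j-i=k+2$ gives \eqref{E1}.
\end{proof}

Adding a constant to $F$ leaves $\cS$ unchanged and adds to $\Sigma$ a multiple of $\sum C_n=\sum\gamma_n(x_{n+1}-x_{n-1})$. For width 1 we have
\begin{equation}\label{sumC}
 \partial_0\partial_2\sum C_n=\kappa_0x_2\varphi_0-\kappa_1x_0\varphi_1.
\end{equation}
This formula will be used to fix integration constants.

\section{Reducing to widths zero and one}\label{s:red}

Separating the variables in \eqref{E0} gives
\begin{alignat}{4}
 (k=1)&\qquad& F^{[0]}&=\varphi_0g_1,\quad& F^{[3]}&=\varphi_2g_0,\quad& g&=g(x_0,x_1,x_2),\label{k1}\\
 (k=2)&& x_2F^{[0]}&=\varphi_0g_2,\quad& x_1F^{[3]}&=\varphi_1g_0,\quad& g&=g(x_0,x_1).\label{k2}
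\end{alignat}
If $F^{[0,3]}=0$, then $g=\chi(x_1)$ in \eqref{k1}, and we may take $g=1$ in \eqref{k2}. Equation \eqref{E1} then becomes, respectively,
\begin{gather}
 \frac{x_1(\chi_1\psi_0-\kappa_2F^{[1]}_{-1})}{\varphi_0}+\kappa_0(x_1-1)\chi_1
 =\frac{x_2(\chi_2\psi_3-\kappa_0F^{[2]}_1)}{\varphi_2}+\kappa_2(x_2-1)\chi_2,\label{E11}\\
 \frac{\psi_0-\kappa_2x_1F^{[1]}_{-1}}{\varphi_0}+\kappa_0\frac{x_2-1}{x_2}
 =\frac{\psi_3-\kappa_0x_3F^{[2]}_2}{\varphi_2}+\kappa_2\frac{x_2-1}{x_2},\label{E12}
\end{gather}
where $\chi_n=\chi(x_n)$.

\begin{lemma}\label{l:sep}
{\rm(i)} If \eqref{E11} holds with $\kappa_2\ne0$, then $\chi_0'/\varphi_0$ does not depend on $x_0$. If $\chi=1$, both sides of \eqref{E11} are constant.

{\rm(ii)} Both sides of \eqref{E12} depend only on $x_2$. If $\kappa_n=1$ and $\psi_n=T^n(\psi_0)$, then, for some function $N$,
\begin{equation}\label{N}
 F_{x_1}-F_{x_2}=N(x_0)F_{x_0}/x_1-N(x_3)F_{x_3}/x_2.
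\end{equation}
\end{lemma}
\begin{proof}
The two sides of \eqref{E11} have only the variables $x_1,x_2$ in common. Applying $\partial_2$ to the left side gives $-\kappa_2x_1\varphi_1\chi_0'/\varphi_0$, and applying $\partial_1$ to the right side gives $-\kappa_0x_2\varphi_1\chi'_3/\varphi_2$. This proves (i). The two sides of \eqref{E12} have only $x_2$ in common. In the autonomous case this gives
\[
 \psi_0=x_1F^{[1]}_{-1}+N(x_2)\varphi_0/x_2=x_0F^{[2]}_{-1}+N(x_{-1})\varphi_{-1}/x_{-1},
\]
which is \eqref{N} after a shift.
\end{proof}

\begin{statement}\label{st:23}
Let \eqref{A} hold. Then the width is not 2. If it is 3, then up to a constant factor
\begin{equation}\label{stretched}
 u_{,t}=\frac{(u_3-u)(u-u_{-3})}{u_3-u_{-3}}.
\end{equation}
\end{statement}
\begin{proof}
For width 3, Lemma \ref{l:stretch} gives $f=f(u_{-3},u,u_3)$, and invariance leaves only \eqref{stretched}.

Let the width be 2. By \eqref{k2}, $\rho=\log(\varphi_1g_0)$, so $\partial_0\partial_2\log\varphi=\alpha\varphi$ with a constant $\alpha\ne0$. We have $F^{[0,3]}=\varphi_0\partial_3g_2/x_2=\varphi_1\partial_0g_0/x_1$. If this were nonzero, it would force $\partial_0\partial_2\log\varphi=0$. So $g=1$. Write $\varphi=x_0x_2e^h$; then $h_{x_0x_2}=\alpha e^h$.

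Take $S=\sum T^{3n}(\log\varphi)$, for which $\kappa_0=\alpha$, $\kappa_2=0$ and $\psi_0=\partial_0\partial_1h$. Denote both sides of \eqref{E12} by $\alpha N(x_2)/x_2$. The left side gives
\begin{equation}\label{h1}
 x_1h_{x_0x_1}=(N(x_2)+1-x_2)h_{x_0x_2}.
\end{equation}
Since $\psi_3$ does not contain $x_2$, we can eliminate it from the right side by multiplying by $\varphi_2$ and differentiating by $x_2$. For $T^2(S)$ we have $\kappa_0=0$, $\kappa_2=\alpha$, and $\psi_0$ does not contain $x_2$. We treat the left side in the same way, with a function $\tilde N$ in place of $N$. The two results are
\[
 x_1h_{x_2}+N(x_0)h_{x_0}+N_x(x_0)=0,\qquad
 x_1h_{x_0}+\tilde N(x_2)h_{x_2}+\tilde N_x(x_2)=0.
\]
Thus $h_{x_0}$ and $h_{x_2}$ are rational in $x_1$, and at $x_1=\infty$
\[
 h_{x_0}=-\tilde N_x(x_2)/x_1+O(x_1^{-2}),\qquad h_{x_2}=-N_x(x_0)/x_1+O(x_1^{-2}).
\]
Cross-differentiation gives $N_{xx}=\tilde N_{xx}=b=\const$, and \eqref{h1} gives $\tilde N_x=-b(N+1-x)$. Comparing degrees, we get $b=0$ and $\tilde N=\const$. Then $h_{x_0}$ does not depend on $x_2$, contrary to $\alpha\ne0$.
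\end{proof}

\section{Classification of M\"obius invariant equations}\label{s:class}

Let $\omega$ be either primitive cube root of unity, and put
\[
 \Delta_n=1-x_n-x_{n+1},\qquad Z_n=\frac{x_nx_{n+1}}{(1-x_n)(1-x_{n+1})},\qquad
 \Theta_n=1-(1-\omega)x_n-(1-\omega^2)x_{n+1}.
\]

\begin{theorem}\label{th}
Let the lattice \eqref{uF} satisfy \eqref{A} and \eqref{B}. Then, up to a constant factor, $F$ is one of the following:
\begin{align}
 F&=x_0x_1+x_2x_3+(x_1+x_2)^2+\alpha(x_1+x_2)+\beta,\quad \alpha,\beta=\const,\tag{L1}\label{L1}\\
 F&=\Bigl(1-\frac{x_1}{1-x_0}-\frac{x_2}{1-x_3}\Bigr)^{-1},\tag{L2}\label{L2}\\
 F&=\frac1{(1-x_1)(1-x_2)(1-Z_0)(1-Z_1)(1-Z_2)},\tag{L3}\label{L3}\\
 F&=\frac1{(1-x_1)(1-x_2)(1-\varepsilon Z_0^{1/2})(1-\varepsilon Z_1^{1/2})(1-\varepsilon Z_2^{1/2})},\quad\varepsilon=\pm1,\tag{L4}\label{L4}\\
 F&=\frac1{\Delta_1}\Bigl(1-\frac{x_1x_2}{\Delta_0\Delta_2}\Bigr),\tag{L5}\label{L5}\\
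 F&=\frac1{\Delta_1}\Bigl(1-\frac{(1-2x_0)x_1x_2(1-2x_3)}{\Delta_0\Delta_2}\Bigr),\tag{L6}\label{L6}\\
 F&=x_0+x_3-2,\tag{L7}\label{L7}\\
 F&=\frac{1-(1-\omega)x_0}{\Theta_0}+\frac1{\Theta_1}+\frac{1-(1-\omega^2)x_3}{\Theta_2}.\tag{L8}\label{L8}
\end{align}
Conversely, each of \eqref{L1}--\eqref{L7} is mapped by a difference substitution to a lattice with a known Lax representation. The lattice \eqref{L8} has a zero curvature representation and conservation laws of arbitrarily high order.
\end{theorem}

Equation \eqref{L2} is \eqref{stretched}. The three statements below cover widths 1 and 0, and the converse is proved in sections \ref{s:subst} and \ref{s:gen}. We write $(x,y)$ for the arguments of a function $c$ of two variables, and $c_n=c(x_n,x_{n+1})$.

\begin{statement}\label{st:coupled}
If \eqref{A} holds, the width is 1 and $F^{[0,3]}\ne0$, then $F$ is one of \eqref{L3}--\eqref{L6}.
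\end{statement}
\begin{proof}
{\em The form of $F$.} By \eqref{k1}, $F^{[0,3]}=\varphi_0\partial_3g_1=\varphi_2\partial_0g_0$. Hence $F^{[0,3]}=\varphi_0r_1\varphi_2$ for some function $r(x,y)$, and $\partial_0g_0=\varphi_0r_1$, $\partial_2g_0=r_0\varphi_1$. Since the width is 1, $\partial_0\partial_2\log g=0$. It follows that $g_0=r_0p_1r_1$, where $p_n=p(x_n)$, and that $p_1\partial_0r_0=p_0\partial_1r_0=\varphi_0$. Introduce the coordinate $z$ by $z'=p$, regard $p$ as a function of $z$, and denote $d/dz$ by a dot. Then
\[
 r_0=\Lambda(z_0+z_1),\qquad \varphi=p_0p_1\dot\Lambda,\qquad F=r_0p_1r_1p_2r_2+c_1.
\]
The Hessian entry $\partial_0\partial_1\log r_0$ is a constant multiple of $\varphi$, so $\dot\Lambda=\Lambda(\alpha\Lambda+\beta)$. Here $\alpha\ne0$, since otherwise the width is 0. Rescaling $F$, $r$, $z$ and shifting $z$, we get $\dot\Lambda=\Lambda(\Lambda-\sigma)$, where $E=1/r$ is given by
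\[
 (\sigma=1)\quad E_0=1-e^{z_0+z_1},\qquad(\sigma=0)\quad E_0=-z_0-z_1.
\]
In both cases $\dot\Lambda=r_0^2e^{\sigma(z_0+z_1)}$. So the elements of $\cS$ are
\[
 S=\sum_n\Bigl(\delta\log(r_np_n)+\delta_n\bigl(\log(x_{n-1}r_n)+\sigma z_n+\sigma z_{n+1}\bigr)\Bigr),
\]
with arbitrary 3-periodic constants $\delta_n$ and $\delta=\delta_0+\delta_1+\delta_2$. We have $\kappa_n=\delta+\delta_n$ and
\[
 \gamma_n=p_n(\kappa_{n-1}r_{n-1}+\kappa_nr_n)+\pi_n(z_n),\qquad \pi_n(z)=\delta(\dot p-2\sigma p)+\delta_{n+1}.
\]
With $w=(1-x)p$ this gives $C_0=\kappa_2x_1p_0r_{-1}-\kappa_0x_2p_3r_3+\mathcal A+\mathcal M-\mathcal B$, where
\begin{gather*}
 \mathcal A=\kappa_0r_0(x_1p_0-w_1)+x_1\pi_0(z_0),\qquad
 \mathcal B=\kappa_2r_2(x_2p_3-w_2)+x_2\pi_0(z_3),\\
 \mathcal M=\kappa_1r_1(w_2-w_1)+(x_1-1)\pi_1(z_1)-(x_2-1)\pi_2(z_2).
\end{gather*}

{\em The equation $\partial_0\partial_3\Sigma=0$.} The five-point terms of $\Sigma$ telescope. The remaining terms that can contain both $x_0$ and $x_3$ are
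\[
 r_0p_1r_1p_2r_2(\mathcal A+\mathcal M-\mathcal B)+\kappa_0x_2p_1r_0c_2-\kappa_2x_1p_2r_2c_0.
\]
Use $r_0,r_2$ as variables instead of $x_0,x_3$ and take the mixed derivative:
\begin{equation}\label{main}
 \partial_{r_0}(r_0\mathcal A)+\mathcal M-\partial_{r_2}(r_2\mathcal B)=E_1(\kappa_2\nu-\kappa_0\tilde\nu),\qquad
 \nu=\frac{x_1}{p_1}\partial_{r_0}c_0,\quad\tilde\nu=\frac{x_2}{p_2}\partial_{r_2}c_2.
\end{equation}
Differentiate by $x_0$. Since $E_1$ depends on $x_2$, we find that $\nu=\nu(x_1)$ and $\mathcal A=a(x_1)+\tilde a(x_1)E_0$. In the same way, $\tilde\nu=\tilde\nu(x_2)$ and $\mathcal B=b(x_2)+\tilde b(x_2)E_2$.

For $\delta=0$, $\delta_0\ne0$, the formula for $\mathcal A$ says that $x_1p_0-w_1$ is a combination of $E_0$ and $E_0^2$ with coefficients depending on $x_1$. Hence $p$ is a polynomial of degree at most 2 in $e^z$ (if $\sigma=1$) or in $z$ (if $\sigma=0$). Also $w=x\bar p$, where $\bar p(z)=p(-z)$. Together with $\dot x=x/p$ this gives
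\begin{equation}\label{pp}
 x=\frac p{p+\bar p},\qquad \dot p\bar p-p\dot{\bar p}=p+\bar p\ne0,\qquad
 \dot w=(1-x)\dot p-x=x\dot{\bar p}+1-x.
\end{equation}
Evaluating $\mathcal A$ at $E_0=0$ and $\mathcal B$ at $E_2=0$, we find
\[
 a=x(\delta_0\dot{\bar p}-2\sigma\delta\bar p+\delta_1),\qquad
 b=x(\delta_2\dot{\bar p}-2\sigma\delta\bar p+\delta_1).
\]
By the last formula in \eqref{pp}, equation \eqref{main} now reads
\[
 \kappa_1r_1(w_2-w_1)-(\delta_1+\delta_2)\dot w_1+(\delta_0+\delta_1)\dot w_2=E_1(\kappa_2\nu-\kappa_0\tilde\nu).
\]
The choice $(\delta_0,\delta_1,\delta_2)=(1,-1,1)$ gives $\nu=\tilde\nu=\const$. The choice $(1,0,-1)$ then gives
\begin{equation}\label{w}
 \dot w_1+\dot w_2=-2\nu E_1.
\end{equation}

{\em Case $\sigma=1$.} By \eqref{w}, $\nu=0$ and $w=\const$, so $c=\const$. From $\dot x=x(1-x)/w$ we get $x/(1-x)=\theta e^{z/w}$ with a constant $\theta$, and $p=w(1+\theta e^{z/w})$. The relation $w=x\bar p$ gives $\theta^2=1$, and the degree bound gives $w=1$ or $w=1/2$. Thus $E=1-Z$ or $E=1\mp Z^{1/2}$. Up to an additive constant, this is \eqref{L3} or \eqref{L4}.

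{\em Case $\sigma=0$.} For $p=\alpha_0+\alpha_1z+\alpha_2z^2$, equation \eqref{pp} means that $\alpha_0(\alpha_1-1)=\alpha_2(\alpha_1+1)=0$ and $(\alpha_0,\alpha_2)\ne0$. After rescaling $z$ there are two solutions. For each, \eqref{w} gives $\nu$, and \eqref{main} gives $c$:
\begin{alignat*}{4}
 p&=z+\tfrac12,\quad& z&=x-\tfrac12,\quad&\nu&=-1,\quad& c_0&=-r_0+\const;\\
 p&=z^2-z,\quad& z&=1/(1-2x),\quad&\nu&=\tfrac12,\quad& c_0&=-z_0z_1r_0+\const.
\end{alignat*}
Up to a factor and an additive constant, these are \eqref{L5} and \eqref{L6}.

Finally, \eqref{sumC} with $\kappa_1=0\ne\kappa_0$ shows that in each case at most one value of the additive constant satisfies \eqref{A}. At the end of section \ref{s:subst} we check, independently of the present section, that \eqref{L3}--\eqref{L6} satisfy \eqref{A}. So the constant is zero.
\end{proof}

\begin{statement}\label{st:root}
If \eqref{A} holds, the width is 1 and $F^{[0,3]}=0$, then $F$ is \eqref{L8}.
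\end{statement}
\begin{proof}
Here $\rho=\log(x_1\chi_1\varphi_2)$, so $\partial_0\partial_1\log\varphi=\alpha\varphi$ with $\alpha\ne0$. By Lemma \ref{l:sep}, $\chi$ is constant, and we take $\chi=1$. Write $\varphi=xyH(x,y)$, so that $F_{x_0}=x_1H_0$ and $F_{x_3}=x_2H_2$.

For $S=\sum T^{3n}(\log(x_2\varphi_0))$ we have $\kappa_0=\alpha$, $\kappa_2=0$. For $T^2(S)$ we have $\kappa_0=0$, $\kappa_2=\alpha$. Denote the constant values of \eqref{E11} in these two cases by $\alpha(\tilde\beta-1)$ and $\alpha(\beta-1)$. Eliminating $\psi$ gives
\[
 F_{x_2}=(\tilde\beta-x_3)H_2+(1-\tilde\beta)H_1,\qquad F_{x_1}=(\beta-x_0)H_0+(1-\beta)H_1.
\]
The four expressions for the derivatives of $F$ are compatible only if
\[
 (x-\beta)H_x+yH_y+2H=xH_x+(y-\tilde\beta)H_y+2H=0,\qquad(1-\tilde\beta)H_x=(1-\beta)H_y.
\]
In particular $\beta H_x=\tilde\beta H_y$. Since $(\log H)_{xy}\ne0$, it follows that $H_y=\tau H_x$ with a constant $\tau\ne0$. Moreover $\beta=\tau\tilde\beta$ and $b:=1-\tilde\beta=\tau(1-\beta)$. Up to a factor, we obtain
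\[
 F=\frac{\tau x_1}{B_0}+\frac b{B_1}+\frac{x_2}{B_2}+c,\qquad B_n=\beta-x_n-\tau x_{n+1},\quad c=\const,
\]
and $S=\sum\log x_n-2\sum\log B_{3n}$. For this $S$,
\begin{gather*}
 \tfrac12C_0=-x_2+\frac{(\beta-\tau)x_1}{B_0}-\frac{x_2x_3}{B_3},\qquad
 \tfrac12C_1=x_2+\frac{\tau x_1x_2}{B_0}+\frac{(1-\beta)x_3}{B_3},\\
 \tfrac12C_{-1}=\frac{(\beta-1)x_0-(\beta-\tau)x_1+(1-\tau)x_0x_1}{B_0}.
\end{gather*}
The pole of $\Sigma$ at $B_1=0$ must cancel, so $\tau x_2C_1+bC_0+x_1C_{-1}$ vanishes there. Take the coefficient of $1/B_0$ in this expression and substitute $x_0=\beta-\tau x_1$, $\tau x_2=\beta-x_1$. The result is a polynomial in $x_1$ whose $x_1^3$ coefficient is $2(1-\tau+\tau^2)$. Hence $\tau=-\omega^2$, and then $b=\beta=1/(1-\omega)$ and $B_n=\beta\Theta_n$.

To find $c$, use the element $\sum(\frac32\log x_n-\log B_n)$ of $\cS$. For it, $F=\gamma_1+\gamma_2+c-2$. The sum $\sum(\gamma_{n+1}+\gamma_{n+2})C_n$ telescopes for any $\gamma_n$; this is the skew-symmetry of the Faddeev--Takhtajan bracket \cite{FT}. The expression \eqref{sumC} is a nonzero multiple of $x_0x_1x_2(H_0-H_1)$. So $c=2$, which gives \eqref{L8}.
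\end{proof}

\begin{statement}\label{st:zero}
If \eqref{A} and \eqref{B} hold and the width is 0, then $F$ is \eqref{L1} or \eqref{L7}.
\end{statement}
\begin{proof}
Now $\gamma_n=\Gamma_n(x_n)$, where $\Gamma_{n+3}=\Gamma_n$ are functions of one variable. By \eqref{E0} with $k=l$, the sum $\tilde S=\sum T^{3n}(\log(x_2F^{[0]}))$ belongs to $\cS$. So both $F^{[3]}$ and $F^{[0]}$ are products of functions of one variable. The equation $\partial_0\partial_3\Sigma=0$ reads
\begin{equation}\label{B3}
 x_1F^{[3]}\Gamma_0'(x_0)-x_2F^{[0]}\Gamma_0'(x_3)+F^{[0,3]}C_0=0.
\end{equation}

Suppose that $F^{[0,3]}\ne0$. Then $F^{[3]}/F^{[0,3]}$ depends only on $x_0$, and $F^{[0]}/F^{[0,3]}$ only on $x_3$. Separating the variables in \eqref{B3} shows that $(x-1)(\Gamma_1-\Gamma_2)/x$ is constant for every element of $\cS$. But the differences $\Gamma_1-\Gamma_2$ for $\sum T^{3n}(\rho)$ and for $\tilde S$ differ by 2, a contradiction.

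So $F^{[0,3]}=0$, and by \eqref{E0}
\[
 x_1F^{[3]}=q_1(x_1)q_2(x_2)q_0(x_3),\qquad x_2F^{[0]}=q_{-l}(x_0)q_{1-l}(x_1)q_{2-l}(x_2),
\]
where the labels of the $q_j$ are taken modulo 3. From now on $\Gamma_j=q_j'/q_j$. Equation \eqref{B3} holds with any $\Gamma_j$ in place of $\Gamma_0$. The equation $\partial_0\partial_2\Sigma=0$ reads
\begin{equation}\label{B2}
 \partial_0\partial_2(F_0C_0+F_{-1}C_{-1})=0.
\end{equation}

{\em Step 1: the $\Gamma_j$ are constant and not all equal.} Then $\cS$ contains $\sum\omega^n\log x_n$ for one of the two values of $\omega$. For this sum,
\[
 C_0=-\omega^2x_1+\omega x_2+\omega^2-\omega,\qquad C_{-1}=-\omega x_0+x_1+\omega-1.
\]
The functions $M=F^{[0]}$ and $\tilde M=F^{[3]}_{-1}$ are monomials in $x_0,x_1,x_2$ of equal degree. Let $i$ be the exponent of $x_2$ in $M$, and $j$ that of $x_0$ in $\tilde M$. The two homogeneous parts of \eqref{B2} give
\[
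 i\omega M+j\tilde M=0,\qquad (ix_1+(i+1)\omega x_2)M=(j+1)\omega x_0\tilde M.
\]
Hence $i=j=0$ and $x_2M=x_0\tilde M$. Up to a factor, $F=x_0x_1^b+x_2^bx_3+c_1$ with $b\ne1$, and comparing the exponents shows that $l=2$.

Equation \eqref{N} gives $N=bx+\nu$ and $c_x-c_y=\nu(x^{b-1}-y^{b-1})$. So
\[
 c=\phi(x+y)+\nu\textstyle\int x^{b-1}dx+\nu\int y^{b-1}dy.
\]
The three-point terms of $\Sigma$ telescope, and $\Sigma=\sum\omega^nW_n$, where
\[
 W=(\omega^2-\omega-\omega^2y)xy^b+\omega(\omega^2-\omega+\omega x)x^by+\ell c,\qquad \ell=y-\omega x+\omega-1.
\]
Therefore $W_{xy}=0$, that is,
\[
 \omega^2(b+1)(x^b-y^b)+(b-b\omega^2+\nu)x^{b-1}+\omega(b\omega-b-\nu)y^{b-1}+\ell\phi_{xx}+(1-\omega)\phi_x=0.
\]
One more mixed derivative gives $\ell\phi_{xxxx}+3(1-\omega)\phi_{xxx}=0$. Since $\ell$ is not a function of $x+y$, the degree of $\phi$ is at most 2. As $b\ne1$, the term with $x^b$ forces $b\in\{0,-1\}$. The next two terms then give $\nu=b(\omega^2-1)=b(\omega-1)$, so $b=\nu=0$, and it follows that $c=\const$. Finally, $\partial_0\Sigma=(\omega^2-\omega)(c+2)x_0$. Thus $c=-2$, and we have \eqref{L7}.

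{\em Step 2: in all other cases $F=x_0x_1+x_2x_3+c_1$, up to a factor.} Either the $\Gamma_j$ are equal constants, or one of them is nonconstant. In both situations $q_{j-l}$ is proportional to $q_j$; in the second this follows from \eqref{B3}. Hence
\[
 F=P_1\tilde P_2(x_1a_0+x_2a_3)+c_1,\qquad a'=q_0,\quad P=q_1/x,\quad \tilde P=q_2/x,
\]
where $a,P,\tilde P$ are functions of one variable. By \eqref{B3}, $\Gamma_j=b_ja+e_j$ with constants $b_j,e_j$. We must show that $q_0,q_1,q_2$ are multiples of $x$.

Let $l\ne0$. Then all $q_j$ are proportional to $a'=x\chi(x)$. For $l=1$ we have $\varphi=a'_0a'_1$, and Lemma \ref{l:sep} gives $\chi'/\chi=\alpha x$ with a constant $\alpha$. For $l=2$, differentiating \eqref{N} by $x_0$ gives the same equation. But $\Gamma_0'=\alpha x$ is a multiple of $a'=x\chi$, so $\alpha=0$, as required.

Let $l=0$, and denote $d/da$ by a hat. Now $\varphi=a_0'$, and \eqref{E1} becomes
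\[
 P_0\tilde P_1(x_0\psi_0/a_0'+x_0-1)-\partial_{a_0}F_{-1}
 =P_1\tilde P_2(x_2\psi_3/a_2'+x_2-1)-\partial_{a_2}F_0.
\]
Differentiating by $a_{-1}$ and by $a_3$ gives $\partial_{a_{-1}}\psi_0=\Gamma_1(x_0)$ and $\partial_{a_0}\psi_0=\Gamma_2(x_{-1})$. Hence $b_1=b_2=:b$ and $\psi_0=ba_{-1}a_0+e_1a_{-1}+e_2a_0+e$, with a constant $e$. What remains of the equation is
\begin{equation}\label{R1}
 \partial_{a_2}c_1-\partial_{a_0}c_0=P_1\tilde\Phi(x_2)-\tilde P_1\Phi(x_0)-J,
\end{equation}
where
\begin{gather*}
 J=x_1(P_1\hat{\tilde P}_2a_0-\tilde P_1\hat P_0a_2),\\
 \Phi=P\Bigl(\frac{x(e_2a+e)}{a'}+x-1\Bigr),\qquad
 \tilde\Phi=\tilde P\Bigl(\frac{x(e_1a+e)}{a'}+x-1\Bigr).
\end{gather*}
The mixed derivative of \eqref{R1} by $a_0,a_2$ shows that $P$ and $\tilde P$ are polynomials in $a$ of degree at most 2. It also shows that they are proportional if one of them has degree 2.

Suppose first that $b_0=b=0$. Then all $\Gamma_j$ equal the constant $e_0$. If $e_0=0$, then $a$ is linear in $\log x$ and $P=\const/x$ is not a polynomial in $a$. So $\sum\log x_n\in\cS$. For this sum $C_0=2(x_1-x_2)$, and \eqref{B2} gives $(e_0-1)(1/x_2-1/x_0)=0$. Thus $e_0=1$, as required.

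It remains to exclude $(b_0,b)\ne0$. Since $\Gamma_0=\hat q_0$, we have $q_0=\frac12b_0a^2+e_0a+\const$. Also $q_0\hat P=(\Gamma_1-1)P$, and likewise for $\tilde P$. Comparing leading terms, we get $b_0\ne0$ and $\deg P=\deg\tilde P=d=2b/b_0$.

Let $(G_0,G_1,G_2)$ be a cyclic permutation of $(\Gamma_0,\Gamma_1,\Gamma_2)$ such that $G_0=ba+\epsilon_0$ and $G_2=ba+\epsilon_2$. The permutation $(\Gamma_2,\Gamma_0,\Gamma_1)$ always has this form. For the corresponding element of $\cS$,
\[
 C_0=b(x_1a_0-x_2a_3)+U(x_1)-V(x_2),\qquad C_{-1}=b(x_0a_{-1}-x_1a_2)+\tilde V(x_0)-\tilde U(x_1),
\]
where
\begin{alignat*}{2}
 U&=\epsilon_0x+(x-1)G_1,\qquad& V&=\epsilon_0x+(x-1)G_2,\\
 \tilde U&=\epsilon_2x+(x-1)G_1,\qquad& \tilde V&=\epsilon_2x+(x-1)G_0.
\end{alignat*}
We eliminate $c$ from \eqref{B2} by means of \eqref{R1} and obtain
\begin{equation}\label{dagger}
 bJ+P_1\hat{\tilde P}_2U(x_1)-\tilde P_1\hat P_0\tilde U(x_1)
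 =P_1\bigl(\widehat{\tilde PV}-b\tilde\Phi\bigr)(x_2)-\tilde P_1\bigl(\widehat{P\tilde V}-b\Phi\bigr)(x_0).
\end{equation}

If $d=0$, then $b=0$, $\Gamma_1=\Gamma_2=1$ and $V=\tilde V=2x-1$. Equation \eqref{dagger} says that $a$ is linear in $x$. Then $\Gamma_0=1$, contrary to $b_0\ne0$.

If $d=1$, the derivatives of \eqref{dagger} by $a_0$ and by $a_2$ show that $xP/\tilde P$ and $x\tilde P/P$ are both constant, which is impossible.

If $d=2$, shift $a$ and rescale $F$ so that $P=\tilde P=a^2+\const$. Then $J=0$, $e_1=e_2$ and $b_0=b$. All three permutations are now allowed, and \eqref{dagger} says that $U$ is constant for each of them. So $e_0x+(x-1)\Gamma_1$ and $e_1x+(x-1)\Gamma_1$ are both constant. Hence $e_0=e_1$, and $a$ is linear-fractional with a pole at $x=1$. This gives $\Gamma_1=\Gamma_0=a''/a'=-(x+1)/(x-1)$, whence $e_0=1$ and $ba=-2x/(x-1)$. On the other hand, $P$ is then proportional to $a'/x$, that is, to $(x-1)^{-2}$. This is not a multiple of $a^2+\const$, and Step 2 is complete.

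{\em Step 3.} Let $F=x_0x_1+x_2x_3+c_1$, and put $\tilde c=c-(x+y)^2$. For $S=\sum\log x_n$, the equation $\partial_0\partial_1\Sigma=0$ is
\[
 (x-y)\tilde c_{xy}+\tilde c_y-\tilde c_x=0.
\]
If $l=0$, then \eqref{R1} gives $\tilde c_{xx}=\tilde c_{yy}=0$. If $l=1$, both sides of \eqref{E11} are constant, and eliminating $\psi$ gives $\tilde c_{xy}=0$. If $l=2$, then \eqref{N} gives $\tilde c_x=\tilde c_y$. In each case $\tilde c=\alpha(x+y)+\beta$, and we have \eqref{L1}.
\end{proof}

\section{Miura type substitutions}\label{s:subst}

To return to the variables $u$ we use the identities
\begin{gather*}
 1-x_0=\frac{(u_3-u)(u_2-u_1)}{(u_2-u)(u_3-u_1)},\qquad
 Z_0=\frac{(u_1-u)(u_4-u_3)}{(u_3-u)(u_4-u_1)},\\
 \Delta_0=\frac{(u_4-u)(u_2-u_1)(u_3-u_2)}{(u_2-u)(u_3-u_1)(u_4-u_2)}.
\end{gather*}

\subsubsection*{\mdseries 1) {\em Volterra type equations \eqref{L1} and \eqref{L2}}}
For \eqref{L1}, equation \eqref{xt} is a combination of the first three flows of the Volterra hierarchy. Equation \eqref{L2} is the lattice $u_{,t}=Y$ with step 3, so the cross-ratio of $u,u_3,u_6,u_9$ satisfies the Volterra lattice with step 3.

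\subsubsection*{\mdseries 2) {\em Schwarzian Bogoyavlensky lattice \eqref{L3}}}
This is the case $m=3$ of the known lattice \cite{PN}
\[
 u_{,t}=(u_m-u)W_{-m},\qquad W=ww_1\cdots w_{m-1},\quad w=\frac{u_m-u}{u_{m+1}-u}.
\]
The variable $w$ satisfies the modified Bogoyavlensky lattice
\begin{equation}\label{mB}
 w_{,t}=w(1-w)(W_1-W_{-m}).
\end{equation}

\subsubsection*{\mdseries 3) {\em Equation \eqref{L4}}}
For any $m\ge2$, put $\xi=(u_1-u)^{1/2}$ and $\eta=(u_m-u)^{1/2}$. Since $\xi^2+\eta_1^2=\xi_m^2+\eta^2=u_{m+1}-u$, the pairs $(\xi,\eta_1)$ and $(\xi_m,\eta)$ are related by a rotation, as in the discrete CKP equation (cf.\ \cite{S}):
\[
 \xi_m=c\xi+s\eta_1,\quad \eta=c\eta_1-s\xi,\qquad
 c=\frac{\xi\xi_m+\eta\eta_1}{u_{m+1}-u},\quad s=\frac{\xi_m\eta_1-\xi\eta}{u_{m+1}-u},\quad c^2+s^2=1.
\]
Consider the lattice
\begin{equation}\label{rad}
 u_{,t}=2\eta\eta_{-m}c_{-m}\cdots c_{-1}.
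\end{equation}
We have $c=(u_m-u_1)/(\eta\eta_1(1-\zeta))$, where $\zeta=\xi\xi_m/(\eta\eta_1)$ is the square root of a cross-ratio. It follows that \eqref{rad} is M\"obius invariant. Up to a constant factor, it is Adler's lattice with radicals \cite{A16} for $m=2$, and it is \eqref{L4} for $m=3$.

With $\Pi=c_{1-m}\cdots c_{-1}$, equation \eqref{rad} gives
\[
 \xi_{,t}=\Pi(s\eta_{1-m}+s_{-m}\eta),\qquad \eta_{,t}=c\cdots c_{m-1}\eta_m-c_{-m}\Pi\eta_{-m}.
\]
Differentiating $\eta=c\eta_1-s\xi$, we find
\[
 \xi_ms_{,t}/c=c\cdots c_{m-1}(c_m\eta_{m+1}-\eta_m)-\Pi(\eta_{1-m}-c_{-m}\eta_{-m}+ss_{-m}\eta).
\]
The two brackets equal $s_m\xi_m$ and $cs_{-m}\xi_m$. Therefore
\begin{equation}\label{MNW}
 s_{,t}=(1-s^2)\Bigl(s_m\prod_{j=1}^{m-1}\sqrt{1-s_j^2}-s_{-m}\prod_{j=1}^{m-1}\sqrt{1-s_{-j}^2}\Bigr).
\end{equation}
After $s\to is$, this is the lattice found in \cite{MNW} together with its Lax representation; the case $m=2$ appears in \cite{GYL}. The calculation holds for any choice of signs of the radicals. The second value of $\varepsilon$ corresponds to $\eta_n\to(-1)^n\eta_n$, after which the autonomous variable is $(-1)^ns_n$.

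\subsubsection*{\mdseries 4) {\em Schwarzian forms \eqref{L5}--\eqref{L7} of the discrete Sawada--Kotera lattice}}
Let $V=vv_1\cdots v_{m-1}$. The discrete Sawada--Kotera lattice \cite{HCB,AP}
\begin{equation}\label{dSK}
 v_{,t}=V-V_{1-m}-v^2(V_1-V_{-m})
\end{equation}
has a Lax representation \cite{AP}, which we write as
\begin{equation}\label{Lax}
 v(\Psi_{m+1}-\lambda\Psi)=\Psi_m-\lambda\Psi_1,\qquad
 \Psi_{,t}=V_{-m}(\lambda^{-1}\Psi_m-\lambda\Psi_{-m}).
\end{equation}
Indeed, for $d=\Psi_{m+1}/\lambda-\Psi$ these equations give
\begin{align*}
 d_{,t}&=V_1(d_m/\lambda+vd)-V_{-m}(vd+\lambda d_{-m}),\\
 (vd)_{,t}&=V(v_md_m/\lambda+d)-V_{1-m}(d+\lambda v_{-m}d_{-m}),
\end{align*}
and \eqref{dSK} follows. Taking $\lambda=1$ and $\Psi=u$, as Adler did for $m=2$, we obtain
\[
 u_{,t}=(u_m-u_{-m})V_{-m},\qquad v=\frac{u_m-u_1}{u_{m+1}-u}.
\]
For $m=3$ this is \eqref{L5}.

Now let $m=3$ and reverse the time. Then $y=vv_1$ satisfies the lattice \cite[Table 1]{AP}
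\begin{equation}\label{y}
 y_{,t}=y(y_3y_1+y_2y-yy_{-2}-y_{-1}y_{-3})-y(y_2+y_1-y_{-1}-y_{-2}).
\end{equation}
For \eqref{L7}, equation \eqref{xt} coincides with \eqref{y}, with $y=x_0$. For \eqref{L6}, the substitution into \eqref{y} is
\begin{equation}\label{ysub}
 y=(2x_1-1)\frac{(u_3-u_1)(u_4-u_2)}{(u_4-u)(u_5-u_1)}.
\end{equation}

To prove this, take $\lambda=-1$ and $\Psi\in\mathbb C^2$, and write $[i,j]=\det(\Psi_i,\Psi_j)$. For generic $u$ we can choose the $\Psi_n$ recursively so that
\begin{equation}\label{constr}
 [n,n+1]=u_{n+1}-u_n,\qquad [n,n+3]=u_n-u_{n+3}.
\end{equation}
Then $\det(\Psi+\Psi_4,\Psi_1+\Psi_3)=0$, so $v(\Psi+\Psi_4)=\Psi_1+\Psi_3$ defines $v$. It follows that $[1,3]=-v(u_4-u)$ and $v[0,4]=u_1-u_3$. The Pl\"ucker relation gives $[0,2][1,3]=(2x_0-1)(u_2-u)(u_3-u_1)$. Hence $vv_1$ equals \eqref{ysub}.

Let $v$ and $\Psi$ evolve by the time-reversed equations \eqref{dSK}, \eqref{Lax}, so that $\Psi_{,t}=V_{-3}(\Psi_3-\Psi_{-3})$, and set $u_{,t}=-V_{-3}[-3,3]$. The second relation in \eqref{constr} is clearly preserved. So is the first, because
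\[
 D_t([0,1]-u_1+u)=V_{-2}\det(\Psi_{-2}+\Psi,\Psi+\Psi_4)-V_{-3}\det(\Psi_{-3}+\Psi_1,\Psi_1+\Psi_3),
\]
and both terms equal $y_{-2}\det(\Psi_{-2}+\Psi,\Psi_1+\Psi_3)$. Finally, the relation $[-3,3][-1,1]=[-3,1][-1,3]-[-3,-1][1,3]$ gives
\[
 u_{,t}=\frac{(u_2-u)(u-u_{-2})-y_{-4}y_{-1}(u-u_{-4})(u_4-u)}{u_2-u_{-2}},
\]
which is \eqref{L6}.

\subsubsection*{\mdseries 5) {\em Verification of condition \eqref{A}}}
Suppose that a substitution $\phi(\dots,u_N)$ maps \eqref{ut} to a lattice with right side $g$. Then $\phi^{(N)}T^N(f^{(m)})=g^{(m)}T^m(\phi^{(N)})$, so \eqref{A} for $g$ implies \eqref{A} for $f$. It therefore suffices to check the target lattices.

For \eqref{MNW}, \eqref{dSK} and \eqref{y}, the function $g^{(m)}$ is a monomial in the shifts of $c$, $v$ and $y$, respectively, and
\begin{gather*}
 D_t\log c=(T^{-m}-1)(ss_mc_1\cdots c_{m-1}),\qquad D_t\log v=(T^{-m}-1)(vV_1-V/v),\\
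 D_t\log y=(1-T^{-3})(1+T)(yy_2-y_1).
\end{gather*}
For \eqref{mB} we have $g^{(m)}=(1-w)W$, with $D_t\log(1-w)=(T^{-m}-1)(wW_1)$ and $D_t\log w\in\im(T-1)$. Thus \eqref{L3}--\eqref{L6} satisfy \eqref{A}, as was used in Statement \ref{st:coupled}.

\section{Some generalizations}\label{s:gen}

Equation \eqref{L8} also belongs to a series with one member for each primitive $m$-th root of unity $\omega$. The series is built from the Lax matrix of the cross-ratio equation \cite{NC}, with edge parameters $\omega^n$. The idea of using roots of unity to obtain autonomous flows of order $m$ is due to Garifullin and Yamilov \cite{GY}, who applied it to another quad-equation.

Let $\mathbf u_n=(u_n,1)^\top$, let $P_n$ be the projector onto $\mathbf u_{n+1}$ along $\mathbf u_n$, and put
\[
 L_n=I-\lambda\omega^nP_n.
\]
At $\lambda=\omega^{-j}$, the matrix $L_n$ is singular exactly when $n\equiv j\pmod m$. Given $n$ and $j$, choose $k\equiv j$ with $k<n\le k+m$. At this value of $\lambda$, let $(p^j,1)^\top$ span the image of $L_{n-1}\cdots L_k$, and let $(q^j,1)^\top$ span the kernel of $L_{k+m}\cdots L_n$. Let $\Pi^j_n$ be the projector onto the first line along the second. Consider the lattice
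\begin{equation}\label{omega}
 u_{n,t}=\sum_{j=1}^m\frac{(q^j-u_n)(u_n-p^j)}{q^j-p^j}.
\end{equation}
It is M\"obius invariant and has order $m$. It is autonomous, since a shift of $n$ only permutes the summands.

For $m=2$ it gives $Y\bigl((1-2x_{-2})^{-1}+(1-2x_{-1})^{-1}\bigr)$, the Schwarzian Garifullin--Yamilov lattice of \cite{A16}. For $m=3$, normalize $(u_{-1},u,u_1)=(0,\infty,1)$, so that a summand divided by $Y$ is $1/(q-p)$. With $\theta=1-\omega$ and $\tilde\theta=1-\omega^2$, the three pairs $(p,q)$ are
\[
 \Bigl(\frac{\tilde\theta x_{-2}}{1-\theta x_{-3}},\,1\Bigr),\qquad
 (\theta x_{-2},\,1-\tilde\theta x_{-1}),\qquad
 \Bigl(0,\,1-\frac{\theta x_{-1}}{1-\tilde\theta x_0}\Bigr).
\]
They give the three terms of \eqref{L8}.

\begin{statement}
The lattice \eqref{omega} has the zero curvature representation
\[
 L_{n,t}=A_{n+1}L_n-L_nA_n,\qquad A_n=\sum_{j=1}^m\frac{\lambda}{\omega^{-j}-\lambda}\,\Pi^j_n,
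\]
and conservation laws of arbitrarily high order.
\end{statement}
\begin{proof}
By construction, $\Pi^j_{n+1}L_n=L_n\Pi^j_n$ at $\lambda=\omega^{-j}$. So $A_{n+1}L_n-L_nA_n$ has no finite poles. It vanishes at $\lambda=0$ and grows at most linearly. Hence it equals $-\lambda\omega^n(A^\infty_{n+1}P_n-P_nA^\infty_n)$, where $A_n^\infty=-\sum_j\Pi^j_n$. Its derivative at $\lambda=0$ is traceless, because ${\rm tr}\,A_n$ does not depend on $n$.

Equation \eqref{omega} says that $\mathbf u_{n,t}\equiv A^\infty_n\mathbf u_n$ modulo $\mathbf u_n$. Therefore the matrix $P_{n,t}-A^\infty_{n+1}P_n+P_nA^\infty_n$ annihilates $\mathbf u_n$ and maps $\mathbf u_{n+1}$ to a multiple of itself. It is thus a multiple of $P_n$, and being traceless, it is zero. This proves the representation.

Put $M=L_{m-1}\cdots L_0$ and $\epsilon=\lambda-1$. Then $\det M=1-\lambda^m$, and $M$ has rank one at $\epsilon=0$. So the equation
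\[
 M\,(z,1)^\top=\mu\,(T^m(z),1)^\top
\]
has a unique solution $z,\mu$ in power series in $\epsilon$ with local coefficients. The linear-fractional map $z\mapsto T^m(z)$ has the derivative $\det M/\mu^2$, which has a simple zero at $\epsilon=0$. The residual $e$ of $z$ in the Riccati equation defined by $A_0$ satisfies $T^m(e)=e\det M/\mu^2$, so $e=0$. It follows that $D_t\log\mu\in\im(T^m-1)$.

Let $k\ge1$, and let $\varrho$ be the coefficient of $\epsilon^{k-1}$ in $T^{km}(\log\mu)$. It is a conserved density depending on $u_0,\dots,u_{km+m}$. At $\epsilon=0$ we have $\partial\log\mu/\partial z=1/(z-u_1)$. By the chain rule, for $0\le i<m$,
\[
 \varrho^{(i)}=\frac{\phi^i(u_0,\dots,u_{km})}{T^{km}(z)|_{\epsilon=0}-u_{km+1}}.
\]
Here $\phi^0\ne0$, because the image of $M$ at $\epsilon=0$ depends on $u_0$. Thus $\varrho^{(0,km+1)}$ is the only nonzero derivative $\varrho^{(i,j)}$ with $j-i\ge km+1$. So $\varrho$ has order $km+1$.
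\end{proof}

This completes the proof of Theorem \ref{th}. Each of the five second order equations of \cite{A16} is now a member of a series that has an equation in every order $m\ge2$. For $m=3$ these series give \eqref{L1}, \eqref{L3}, \eqref{L4}, \eqref{L5} and \eqref{L8}. Even with the stretched lattice \eqref{L2} they do not exhaust the list, and we know no analogues of \eqref{L6} and \eqref{L7} in other orders. The classification for $m\ge4$ remains open.

\end{document}
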